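\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\En}{\mathcal{E}}

\begin{document}

\title{The critical point of biased random K-SAT problems: From the exponent to the amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A biased random K-SAT formula has each of its literals negated with probability $p$. Its critical clause density $\alpha_c$ is known to be of order $p^{-(K-1)}$ for small $p$. We prove that $p^{K-1}\alpha_c$ converges to a constant $A_K$ as $p\to0$, for every $K\ge3$, and that $A_K\sim(\ln\ln K)/K$. More generally, we determine $\alpha_c$ for large $K$ up to a factor $1+o(1)$ over the whole range of $p$. For fixed $p<1/2$ it is $\gamma(p)p^{-K}(\ln K)/K$ with an explicit $\gamma(p)$, strictly below the annealed bound. For $p=K^{-\beta}$ the amplitude is a staircase, $\lceil1/\beta\rceil(\ln\ln K)/K$.
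\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Random K-SAT is a meeting point of complexity theory and the physics of disordered systems \cite{mz,mez}. A formula with $N$ variables and $\alpha N$ random clauses passes from a SAT phase to an UNSAT phase as $\alpha$ grows. For fair signs this transition is now well understood. The critical density is $2^K\ln2-O(K)$ \cite{ap}, and Ding, Sly and Sun found its exact value for large $K$ \cite{dss}. Carenini proved that it exists for all $K\ge3$ \cite{car}, with further proofs in Refs.~\cite{oai1,pan}. Achlioptas and Vorobyev have identified it with the survey propagation value \cite{av}.

Much less is known when each literal is negated with probability $p<1/2$. Ramezanpour and Moghimi-Araghi \cite{rm} studied this model in the replica symmetric approximation and predicted $\alpha_c\propto p^{-(K-1)}$ as $p\to0$. Larsson and Markstr\"om \cite{lm} confirmed the exponent: for fixed $K$ and small $p$, the threshold lies between two positive multiples of $p^{1-K}$. Their lower bound is $K^{-2}[2p(1-p)]^{1-K}$. For fixed $p<1/2$ and large $K$ their first moment bound is of order $p^{1-K}(\ln K)/K$, which leaves a gap exponential in $K$. Does the power law have a definite amplitude? How large is it? What happens between $p=0$ and $p=1/2$?

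Two related models have been treated. Biased formulas on regular trees are studied in Ref.~\cite{sks}. In polarised K-SAT each clause picks the bias $p$ or $1-p$ by a fair coin, and the threshold turns out not to depend on $p$ \cite{vor}. In our problem the bias has the same direction in all clauses, and it changes the nature of the solutions.

We answer the first question for every $K\ge3$, and the other two for large $K$. By symmetry we take $0<p\le1/2$.

\begin{theorem}\label{t1}
For every $K\ge3$ the limit $A_K=\lim_{p\to0}p^{K-1}\alpha_c(p,K)$ exists, and $0<A_K<\infty$.
\end{theorem}

\begin{theorem}\label{t2}
Let $H(x)=-x\ln x-(1-x)\ln(1-x)$, $b=(1-2p)/p$ and
\begin{equation}\label{J}
J(x)=(1+bx)^K-(1-x)^K-\ln[1-(1-x)^K],\qquad \theta=\max_{0<x\le1}\frac{H(x)}{J(x)}.
\end{equation}
Then $\alpha_c\le\theta p^{-K}$. For every $p_0>0$ we have $\alpha_c\sim\theta p^{-K}$ as $K\to\infty$, uniformly in $p_0\le p\le1/2$. In particular, for fixed $p<1/2$,
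\begin{equation}\label{gam}
\alpha_c\sim\gamma(p)\,p^{-K}\frac{\ln K}{K},\qquad
\gamma(p)=\max_{u>0}\frac{u}{e^{bu}-e^{-u}-\ln(1-e^{-u})}.
\end{equation}
\end{theorem}

\begin{theorem}\label{t3}
Write $\ln K=q\ln(1/p)+R$, where $q$ is an integer and $0\le R<\ln(1/p)$. If $K\to\infty$ and $p\to0$, at any relative rate, then
\begin{equation}\label{stair}
\alpha_c\sim\frac{p^{1-K}}{K}\left[q\ln\ln(1/p)+\ln(1+R)\right].
\end{equation}
In particular $A_K\sim(\ln\ln K)/K$, and $\alpha_c\sim\lceil1/\beta\rceil\,p^{1-K}(\ln\ln K)/K$ for $p=K^{-\beta}$ with $\beta>0$ fixed.
\end{theorem}

Every sequence $p=p(K)$ has a subsequence covered by Theorem \ref{t2} or Theorem \ref{t3}, so no range of the bias is left out.

The proofs need a way to pass from a few violated clauses to none. For this we adapt Carenini's comparison of short and full clauses \cite{car} and the deletion argument of OpenAI \cite{oai2}, as developed for general $K$ by Panchenko \cite{pan}. The existence of $\alpha_c$ for biased signs follows from their ideas, and we do not count it as new. What we add to their argument is an estimate that is uniform in $p$ and almost linear in $K$.

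Section \ref{s2} defines the problem and Section \ref{s3} proves this estimate. Section \ref{s4} treats fixed $K$. Sections \ref{s5} and \ref{s6} treat large $K$, with moderate and with strong bias respectively. Section \ref{s7} concludes.

\section{The problem definition}\label{s2}

The formula has $M=\lfloor\alpha N\rfloor$ independent clauses. Each has $K$ distinct uniformly chosen variables, negated independently with probability $p$. The critical point $\alpha_c(p,K)$ separates the densities at which the formula is satisfiable with high probability (w.h.p.) from those at which it is unsatisfiable w.h.p. Here and below, w.h.p.\ refers to $N\to\infty$ at fixed $K$ and $p$.

We work with a Poisson version. Put
\[
\rho=\frac{p}{1-p},\qquad n=\rho N,
\]
and let $\mu$ give mass $1/N$ to each negated literal and $1/n$ to each unnegated one. Ordered $K$-tuples of literals arrive as a Poisson process with rate $\mu^K$, and $\Phi_t$ is the formula at time $t$. The total mass of $\mu$ is $1/p$, so the time $t=cn$ corresponds to the density
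\begin{equation}\label{scale}
\alpha=\frac{t}{N}\,p^{-K}=\frac{c\,p^{1-K}}{1-p}.
\end{equation}
A clause is \emph{improper} if it repeats a variable. The number of improper clauses is Poisson with bounded mean, and the proper clauses have the law described above. We use standard Poisson tail bounds, and the Mecke formula and Poincar\'e inequality for Poisson processes \cite{lp}.

We identify an assignment with its set $F$ of false variables. The \emph{heads} of a clause are its unnegated variables, and its \emph{tail} is the set of negated ones. A clause without heads is \emph{negative}, and all others are \emph{ordinary}. A clause is \emph{active} for $F$ if all its heads lie in $F$. It is violated if, in addition, its tail misses $F$. If $|F|=yn$, the mean numbers of negative, active and violated clauses are
\begin{equation}\label{means}
t,\qquad t(1+y)^K,\qquad t\,[1+(1-\rho)y]^K .
\end{equation}

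Let $\En(\Phi)$ be the minimum number of violated clauses. The ground state energy
\[
e_G(c)=\lim_{N\to\infty}\En(\Phi_{cn})/n
\]
exists in mean and in probability, by the interpolation of Bayati, Gamarnik and Tetali \cite{bgt}. Indeed, split the variables into two groups of sizes $N_1,N_2$, with corresponding $n_i,\mu_i$, so that $\mu=\sum_i(N_i/N)\mu_i$. A new clause raises $\En$ exactly when all its literals lie in the set $B$ of literals that are false in every ground state. By convexity $n\mu(B)^K\le\sum_in_i\mu_i(B)^K$. Interpolating linearly between the intensities $cn\mu^K$ and $\sum_icn_i\mu_i^K$ therefore shows that $\E\En$ is subadditive in $N$. The variance of $\En$ is $O(N)$ by the Poincar\'e inequality.

The function $e_G$ is nondecreasing, and $e_G(c)\le c$, as one sees from $F=\emptyset$. We set
\[
c_*=\sup\{c\ge0:e_G(c)=0\}.
\]

Our first moment estimates count locally minimal assignments, as in Refs.~\cite{db,kkks}. Call $F$ \emph{supported} if every $v\in F$ has an active clause whose tail meets $F$ exactly in $v$. A ground state that is minimal under inclusion is supported, because removing $v$ must violate a new clause. For $|F|=yn$ and $t=cn$, the mean number of clauses supporting a given $v$ is at most $\rho Kc(1+y)^{K-1}$. Different variables have different supporting clauses, and there are at most $(e/\rho y)^{yn}$ sets $F$. Hence the mean number of sets $F$ of size $yn$, each counted with a choice of supporting clauses, is at most $e^{n\Gamma(y)}$, where
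\begin{equation}\label{Gamma}
\Gamma(y)=y\ln\frac{eKc(1+y)^{K-1}}{y},\qquad\Gamma(0)=0 .
\end{equation}
By the Mecke formula, in this count the remaining clauses form an independent copy of $\Phi_t$. The important point is that $\rho$ has cancelled.

\section{Deletion method}\label{s3}

\begin{lemma}\label{l1}
Let $K\ge3$. The proper clauses of $\Phi_{cn}$ are satisfiable w.h.p.\ for $c<c_*$ and unsatisfiable w.h.p.\ for $c>c_*$. If $c>0$, $0<\delta\le1$ and $e_G(c)\le\delta c$, then
\begin{equation}\label{robust}
1-\frac{c_*}{c}\le48\,(1+8Kc)^{\frac{K}{K-1}}\;\delta^{\frac{K-2}{K-1}}\,\ln\frac e\delta .
\end{equation}
\end{lemma}

By monotonicity in the number of clauses, the lemma shows that $\alpha_c$ exists and is given by Eq.~(\ref{scale}) with $c=c_*$. Improper clauses are absent with probability bounded away from zero. So if the full formula $\Phi_{cn}$ is unsatisfiable w.h.p., then $c\ge c_*$.

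\emph{Proof.} We discard all improper clauses in this proof, which does not change $e_G$. Put $\bar t=cn$.

\emph{Step 1: short clauses.} A \emph{state} $U$ gives each assignment a budget, which is an integer at most $\bar t$ or $-\infty$. An added clause lowers by one the budget of each assignment that violates it. The state is \emph{alive} if $\max U\ge0$. Let $\pi(z)$ be the probability that a live state is still alive after time $z$, and let $\tau=\int_0^\infty\pi(z)dz$ be its mean lifetime. Budgets only decrease, so $\pi(z+z')\le\pi(z)\pi(z')$. This gives $\tau\le z/(1-\pi(z))$, and with Markov's inequality $\pi(e\tau)\le1/e$ we obtain
\begin{equation}\label{pi}
1-\pi(z)\le z/\tau,\qquad \pi(z)\le e^{1-z/(e\tau)} .
\end{equation}
Each of the $2^N$ assignments loses budget at rate at least $1/2$, so $\tau=O(N)$ uniformly over states.

We claim that, for large $N$, a Poisson family of proper $(K-1)$-clauses with intensity $\lambda\mu^{K-1}$ kills $U$ with probability at most
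\begin{equation}\label{kill}
4\lambda\,\tau^{-(K-1)/K}.
\end{equation}
Let $\kappa_j$ be the $\mu^j$-mass of the proper $j$-clauses that kill a given live state. It vanishes unless the maximal budget is zero. In that case a clause kills exactly when its literals lie in the set $B$ of literals false in all assignments of budget zero. The atoms of $\mu$ are at most $1/n$, so $\kappa_K\ge(\mu(B)-K/n)\kappa_{K-1}$, and also $\kappa_{K-1}\le\mu(B)^{K-1}$. Thus for every $f>0$,
\[
\kappa_{K-1}\le\kappa_K/f+(f+K/n)^{K-1}.
\]
Let $G(z,\lambda)$ be the probability that $U$ survives $K$-clauses of intensity $z\mu^K$ together with $(K-1)$-clauses of intensity $\lambda\mu^{K-1}$. Averaging the last inequality gives $-\partial_\lambda G\le-\partial_zG/f+(f+K/n)^{K-1}$. Integrating along the segment from $(\lambda/f,0)$ to $(0,\lambda)$ and using Eq.~(\ref{pi}), we get
\[
1-G(0,\lambda)\le\frac{\lambda}{f\tau}+\lambda(f+K/n)^{K-1}.
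\]
Take $f=\tau^{-1/K}$, which exceeds $K^2/n$ for large $N$. The right side is then at most $(1+e)\lambda\tau^{-(K-1)/K}$, proving the claim.

\emph{Step 2: pivotal clauses.} Fix an integer $1\le r\le\bar t$ and a proper clause $C=l_1\vee\dots\vee l_K$. Let $\mathcal A_t(C)$ be the event that $\En(\Phi_t)=r-1$ and $\En(\Phi_t+C)=r$. Define a state $U_t$ as follows. An assignment that violates $C$ has budget $r-1$ minus its number of violated clauses in $\Phi_t$. All other assignments have budget $-\infty$. Let $\tau_t$ be the mean lifetime of $U_t$, with $\tau_t=0$ if it is dead. On $\mathcal A_t(C)$ the state $U_t$ is alive, and it contains every assignment with at most $r-1$ violations.

The state $U_t$ does not depend on clauses containing any of the opposite literals $\bar l_i$. For each $i$, take the clauses of $\Phi_t$ that contain $\bar l_i$ and no other $\bar l_j$, and erase $\bar l_i$ from them. The resulting families $\Psi_i$ are independent of each other and of $U_t$. For $t\le\bar t$, the intensity of $\Psi_i$ is at most $K\bar t\mu(\bar l_i)\mu^{K-1}$.

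Suppose that $U_t$ survives $\Psi_i$. Flipping $l_i$ in a surviving assignment satisfies $C$ and leaves at most $r-1$ violations, so $\mathcal A_t(C)$ fails. Hence by Eq.~(\ref{kill}), when $U_t$ is alive,
\[
\Prob(\mathcal A_t(C)\mid U_t)\le\tau_t^{1-K}\prod_{i=1}^K4K\bar t\,\mu(\bar l_i).
\]
Since $\sum_l\mu(l)\mu(\bar l)=2/n$, the integral of the product over $C$ is at most $\Lambda^K$, where $\Lambda=1+8Kc$. This is where $p$ drops out.

Let $z_0>0$. The process $\tau_t$ is nonincreasing. By the strong Markov property, the mean time it spends in $(2^jz_0,2^{j+1}z_0]$ is at most $2^{j+1}z_0$. Summing over $j\ge0$ gives
\begin{equation}\label{long}
\int\mu^K(dC)\int_0^{\bar t}\Prob(\mathcal A_t(C),\ \tau_t>z_0)\,dt\le4\Lambda^Kz_0^{2-K}.
\end{equation}
Without the condition on $\tau_t$ the same integral is at most $1$, because it is the mean number of jumps of $\En$ from $r-1$ to $r$.

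\emph{Step 3: the time spent at one energy.} Let $t_r$ be the first time at which $\En>r$, truncated at $\bar t$. Let $z>0$ and $t_{r-1}\le t<t_r-z$. A ground state of $\Phi_{t+z}$ violates exactly $r$ clauses, and all of them belong to $\Phi_t$. Therefore
\[
r\,(t_r-t_{r-1}-z)_+\le\int_0^{\bar t}\#\{C\in\Phi_t:\ \En(\Phi_t)=r,\ \En(\Phi_{t+z}-C)\le r-1\}\,dt .
\]
By the Mecke formula, the mean of the right side is at most
\[
\bar t\int\mu^K(dC)\int_0^{\bar t}\Prob(\mathcal A_t(C),\ U_{t+z}\text{ alive})\,dt .
\]
We use Eq.~(\ref{pi}) when $\tau_t\le z_0$ and Eq.~(\ref{long}) otherwise. With $w=\bar t/r$ this gives
\[
\E(t_r-t_{r-1})\le z+w\left[e^{1-z/(ez_0)}+4\Lambda^Kz_0^{2-K}\right].
\]
Choose $z_0=(w\Lambda^K)^{1/(K-1)}\ge1$ and $z=ez_0\ln(ew)$. The right side is then at most $8z_0\ln(ew)$. Summing over $r\le r_1=\lfloor\delta\bar t\rfloor$,
\[
\frac{\E(t_{r_1}-t_0)}{\bar t}\le8\Lambda^{\frac K{K-1}}\int_0^\delta v^{-\frac1{K-1}}\ln\frac ev\,dv\le48\Lambda^{\frac K{K-1}}\delta^{\frac{K-2}{K-1}}\ln\frac e\delta .
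\]

Above $c_*$ the energy is extensive, so the formula is unsatisfiable w.h.p., and $\limsup\E t_0/n\le c_*$. If $e_G(c)<\delta c$, then $t_{r_1}=\bar t$ w.h.p. This proves Eq.~(\ref{robust}), with the case $e_G(c)=\delta c$ following by continuity in $\delta$ (the case $\delta=1$ is trivial). Finally, if $e_G(c)=0$, letting $\delta\to0$ gives $t_0/\bar t\to1$ in probability. So the formula is satisfiable w.h.p.\ at every smaller $c$. \hfill$\square$

We also need to bound the energy in terms of the probability of satisfiability. The next inequality is of the transportation type introduced by Marton \cite{mar}, and we prove it directly.

\begin{lemma}\label{l2}
For all $t,\epsilon>0$,
\[
\E\,\En(\Phi_t)\le-\epsilon^{-1}\ln\Prob(\Phi_{(1+\epsilon)t}\text{ is satisfiable}).
\]
\end{lemma}

\emph{Proof.} For a set $X$ of assignments and $s\le t$, let $V(X,s)$ be the probability that some member of $X$ satisfies an independent copy of $\Phi_{(1+\epsilon)(t-s)}$. Let $X_C$ be the part of $X$ that satisfies $C$, and put $h(C)=V(X_C,s)/V(X,s)$. Then $\partial_s\ln V=(1+\epsilon)\int(1-h)\,d\mu^K$.

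Start from the set of all assignments and read the clauses of $\Phi_t$ as they arrive. Accept $C$, replacing $X$ by $X_C$, if $h(C)\ge e^{-\epsilon}$, and reject it otherwise. The set $X$ stays nonempty, so $\En(\Phi_t)$ is at most the number of rejections. The sum of $-\ln V(X,s)$ and $\epsilon$ times the number of rejections so far has drift
\[
\int\left[\min(-\ln h,\epsilon)-(1+\epsilon)(1-h)\right]d\mu^K\le0,
\]
because $1-e^{-v}\ge v/(1+v)$. Comparing its means at $s=0$ and $s=t$ proves the lemma. \hfill$\square$

\section{The case of fixed $K$}\label{s4}

We prove Theorem \ref{t1} by comparing the formula with a model that does not contain $p$. Fix $K$ and $c$, and assume $\rho\le1/2$. All constants in this section are independent of $\rho$.

\emph{Ground states have few active clauses.} W.h.p.\ $\En\le2cn$. A Poisson variable of mean $m$ is at most $2cn$ with probability at most $e^{2cn-m/2}$. By Eqs.~(\ref{means}) and (\ref{Gamma}), the mean number of supported sets of size $yn$ with at most $2cn$ violations is at most
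\[
\exp\left\{n\left[\Gamma(y)+2c-\tfrac c2(1+y/2)^K\right]\right\}.
\]
This is below $e^{-n}$ for $y\ge y_0(c,K)$. For $y\le y_0$, the mean number of supported sets of size $yn$ with more than $C_0n$ active clauses is at most $\exp\{n[\Gamma(y)+2c(1+y)^K+y-C_0]\}$. This too is below $e^{-n}$ for a suitable $C_0(c,K)$. Hence w.h.p.\ there is a ground state $F$ with at most $C_0n$ active clauses.

\emph{Truncation.} Put $V_0=\emptyset$, and let $V_{d+1}$ be the union of the tails of the clauses active for $V_d$. These sets increase with $d$. Let $\En_D$ be the minimum number of violated clauses over subsets of $V_D$.

Consider a clause violated by $F\cap V_d$ but not by $F$. It is active for $F$. Its tail meets $F$ and lies in $V_{d+1}$, so it is not violated by $F\cap V_{d'}$ for any $d'>d$. Thus each of the $C_0n$ active clauses arises in this way for at most one $d$. Choosing the best $d\le D$, we get w.h.p.
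\begin{equation}\label{trunc}
\En\le\En_D\le\En+C_0n/D .
\end{equation}

\emph{The limiting model.} The quantity $\En_D$ depends only on the clauses active for $V_D$. We reveal these in stages $d=0,\dots,D$. At stage $d$ we consider every sign pattern and every way, not considered earlier, of filling its $j$ unnegated positions with variables of $V_d$. Each such choice produces a Poisson number of clauses with mean $cn^{1-j}$. Their negated positions are filled by independent uniform variables.

The limiting model follows the same rule, except that every negated position receives a newly created variable. Let $W_d$ be the set of variables created before stage $d$, which replaces $V_d$. Let $\widehat\En_D$ be the minimum energy over subsets of $W_D$. Its law depends on $n,c,K,D$ but not on $\rho$.

To couple the two models, give each created variable an independent uniform label in $\{1,\dots,N\}$. Proceed in order of creation. Keep a clause if all its heads are kept. Keep a variable if its clause is kept and no earlier kept variable has the same label. The kept clauses, with variables replaced by labels, have exactly the law of the revealed part of $\Phi_{cn}$. Moreover $V_d$ is the set of labels of the kept variables in $W_d$. The clauses all of whose variables are kept form a common subformula. Hence $|\En_D-\widehat\En_D|$ is at most the number of clauses of the limiting model that contain a variable which is not kept.

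By Eq.~(\ref{means}) and induction, w.h.p.\ $|W_{D+1}|\le C_1n$ with $C_1=C_1(c,K,D)$. Each label then repeats an earlier one with probability at most $C_1\rho$, so w.h.p.\ there are at most $2C_1^2\rho n$ repetitions. If $m$ variables of $W_d$ are not kept, the number of stage-$d$ clauses with such a head is Poisson with mean at most $cK(1+C_1)^{K-1}m$. Induction over the stages gives $|\En_D-\widehat\En_D|\le C_2\rho n$ w.h.p., with $C_2=C_2(c,K,D)$.

\emph{The limit $p\to0$.} Apply this to two ratios $\rho,\rho'$ with the same $n$. Rounding $N=n/\rho$ to an integer changes only $O(1)$ clauses on average. With Eq.~(\ref{trunc}) we obtain
\[
|e_G(c;\rho)-e_G(c;\rho')|\le2C_0/D+C_2(\rho+\rho').
\]
Letting $\rho,\rho'\to0$ and then $D\to\infty$ shows that $e_0(c)=\lim_{\rho\to0}e_G(c;\rho)$ exists. Define
\begin{equation}\label{AK}
A_K=\sup\{c\ge0:e_0(c)=0\}.
\end{equation}
If $c>A_K$, then $e_G(c;\rho)>0$ for small $\rho$, so $c_*\le c$. If $c<A_K$, then $e_G(c;\rho)\to0$. Since Eq.~(\ref{robust}) does not contain $\rho$, it gives $\liminf c_*\ge c$. Thus $c_*\to A_K$, and $p^{K-1}\alpha_c\to A_K$ by Eq.~(\ref{scale}). The bounds of Ref.~\cite{lm} quoted in the introduction show that $0<A_K<\infty$. This proves Theorem \ref{t1}.

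\section{Moment approach for moderate bias}\label{s5}

For $|F|=xN$, put $a=1-(1-x)^K$ and $\eta=1+bx$. A negative clause is satisfied with probability $a$. The violated ordinary clauses have mean number $t[\eta^K-(1-x)^K]$.

We first condition on the number of negative clauses, which is $t+o(N)$ w.h.p. The conditional mean number of solutions of size $xN$ is at most $\exp[NH(x)-(1-o(1))tJ(x)]$. Since $J\ge\eta^K\ge1$, the formula is unsatisfiable w.h.p.\ when $t/N>\theta$. This is the upper bound of Theorem \ref{t2}.

For the lower bound, fix $p_0$ and a small $\epsilon>0$, and put $L=\ln K$. Constants may depend on $p_0$ and $\epsilon$. Since $J\ge\eta^K$ and $J(1/2)=(1+b/2)^K+O(4^{-K})$, restricting the maximum in Eq.~(\ref{J}) to $x\le1/2$ changes it by a factor $1-o(1)$. Let $x$ attain this restricted maximum, and call its value $\theta'$. The trial value $1/K$ shows that $\theta'\ge c_0L/K$ for some $c_0>0$. On the other hand $\theta'\le H(x)\le x\ln(e/x)$. Hence $Kx$ is bounded below, and $a\ge a_0>0$.

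Take $t=(1-\epsilon)\theta'N$, so that $tJ(x)=(1-\epsilon)NH(x)$. We round $m=xN$ to an integer, at a cost $o(N)$ in all exponents. We shall show that
\begin{equation}\label{goal}
\Prob(\Phi_t\text{ is satisfiable})\ge e^{-\omega N-o(N)}
\end{equation}
with a very small $\omega$.

\emph{The case $Kx\ge L^2$.} Here the second moment suffices. Let $F,F'$ be independent uniform sets of size $m$, and write $|F\setminus F'|=dm$. The literals false under both have mass $\eta-dx(1+1/\rho)\le\eta(1-dx)$. So the second moment of the number of solutions of size $m$, divided by the squared mean, is at most
\[
\sum_d\Prob(d)\exp\left[(1-\epsilon)NH(x)e^{-dKx}\right].
\]
Using $H(x)\ge x\ln(1/x)\ge x\ln2$, we have
\[
\Prob(d)=\frac{\binom m{dm}\binom{N-m}{dm}}{\binom Nm}\le\exp\left\{-NH(x)\left[1-d-3d\ln(e/d)\right]+o(N)\right\}.
\]
For $d\le d_0(\epsilon)$ each term of the sum is therefore at most $e^{o(N)}$. For $d>d_0$ each term is at most $\exp(Ne^{-d_0L^2})$. Thus Eq.~(\ref{goal}) holds with $\omega=e^{-d_0L^2}$.

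\emph{The case $Kx<L^2$.} Now we use a moment of order $1+\lambda$ with small $\lambda\in(0,1)$. Fractional moments are familiar from directed polymers \cite{ed}. We combine them with planting and a decomposition by overlap, as in Ref.~\cite{mnsz}.

Let $h_F(C)$ be $0$ if $F$ violates $C$. Otherwise let it be $1/a$ for negative $C$ and $1$ for ordinary $C$. Put
\[
Y_F=\exp\left[-t\int(h_F-1)\,d\mu^K\right]\prod_{C\in\Phi_t}h_F(C),
\]
and let $Z$ be the average of $Y_F$ over all sets of size $m$. Then $\E Z=1$, and $Z>0$ implies satisfiability. H\"older's inequality gives $\Prob(Z>0)\ge(\E Z^{1+\lambda})^{-1/\lambda}$.

Fix $F$. For $W\subseteq F$, let $Z_W$ be the contribution to $Z$ of the sets $F'$ with $F'\cap F=W$. These make up a fraction at most $x^{|W|}$ of all sets. By symmetry and subadditivity of $z^\lambda$,
\[
\E Z^{1+\lambda}=\E[Y_FZ^\lambda]\le\sum_{W\subseteq F}\E[Y_FZ_W^\lambda].
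\]
Reveal the signs in every clause, and those of its variables that lie in $F$, with their positions. This determines $Y_F$. The other variables remain independent and uniform outside $F$. Let $\bar h$ be the conditional mean of $h_{F'}$, which depends on $F'$ only through $W$. Conditional Jensen and the exponential formula for Poisson processes give
\begin{equation}\label{IW}
\E[Y_FZ_W^\lambda]\le x^{\lambda|W|}e^{tI_W},\qquad
I_W=\int\left[h_F(\bar h^\lambda-1)-\lambda(\bar h-1)\right]d\mu^K .
\end{equation}
Put $w=|W|/N$. We bound the contributions of the two kinds of clauses to $I_W$.

For ordinary clauses, $\bar h^\lambda-1\le\lambda(\bar h-1)$ shows that the integrand is at most $\lambda(1-h_F)(1-\bar h)$. Its integral is $\lambda$ times the mass of the ordinary clauses violated by both $F$ and $F'$. This mass is
\[
(1-2x+w+w/\rho)^K-(1-2x+w)^K\le\frac wx\left[\eta^K-(1-x)^K\right].
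\]
The inequality holds because the left side is a polynomial in $w$ with nonnegative coefficients and no constant term, and equality holds at $w=x$.

Negative clauses have total mass $1$, and on them $\int h_F=\int\bar h=1$. Their contribution is thus $\int h_F\bar h^\lambda-1$. Let $g$ be the conditional mean of $h_F$ given only whether the clause meets $W$. It equals $1/a$ if the clause meets $W$, and otherwise
\[
g=\frac{1-\zeta}{a},\qquad\zeta=\left(1-\frac{x-w}{1-w}\right)^K=\frac{(1-x)^K}{(1-w)^K}.
\]
In the first case $\bar h=g$. In the second, $\bar h\le a^{-1}[1-(1-\frac{x-w}{1-x})^K]$. By concavity of $1-(1-z)^K$ we get $\bar h\le g/(1-x)$ in both cases. Hence $\int h_F\bar h^\lambda\le\int g^{1+\lambda}+O(x)$.

For $0\le g\le1/a$, comparing second derivatives gives
\[
g^{1+\lambda}-1-(1+\lambda)(g-1)\le\lambda(1+\lambda)a^{-\lambda}(g\ln g-g+1).
\]
Also $\int g=1$, and direct evaluation gives
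\[
\int g\ln g=\ln\frac1a+\frac{1-a}{a}\,\frac{(1-\zeta)\ln(1-\zeta)}{\zeta}
=\ln\frac1a+\frac{1-a}{a}\Big[-1+\sum_{j\ge1}\frac{\zeta^j}{j(j+1)}\Big].
\]
This is convex in $w$. It equals $0$ at $w=0$ and $\ln(1/a)$ at $w=x$, so it is at most $(w/x)\ln(1/a)$.

Adding the two contributions,
\[
I_W\le\lambda(1+\lambda)a_0^{-\lambda}\,\frac wx\,J(x)+O(x).
\]
Fix $\lambda$ so small that $(1+\lambda)a_0^{-\lambda}(1-\epsilon)\le1-\epsilon/2$. Since $H(x)\le x\ln(e/x)$, the bound in Eq.~(\ref{IW}) is at most $(ex^{\epsilon/2})^{\lambda|W|}e^{O(tx)}$. Summing over $W$ and using $t\le NH(x)$,
\[
\ln\E Z^{1+\lambda}\le m\,(ex^{\epsilon/2})^\lambda+O(NxH(x)).
\]
Thus Eq.~(\ref{goal}) holds with $\omega=O(x^{1+\epsilon\lambda/2})$.

\emph{The critical point.} Define $c$ by $cn=t/(1+\epsilon)$. Lemma \ref{l2} gives $e_G(c)/c=O(\omega/\theta')=O(\omega K/L)$. In the first case this is smaller than any power of $1/K$, while $Kc=O(K)$. In the second case it is at most $K^{-\epsilon\lambda/3}$ for large $K$, while $Kc=O(KH(x))=O(L^3)$. In both cases the right side of Eq.~(\ref{robust}) tends to zero, uniformly in $p\ge p_0$. Therefore
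\[
\alpha_c\ge(1-o(1))\,\frac{1-\epsilon}{1+\epsilon}\,\theta p^{-K},
\]
and $\epsilon$ is arbitrary.

For fixed $p<1/2$ write $x=u/K$. Since $J\ge(1+bu/K)^K\ge b^2u^2/4$, the maximizing $u$ is bounded above as well as below. On such a range $H\sim uL/K$, and $J$ converges uniformly to the denominator in Eq.~(\ref{gam}). This completes the proof of Theorem \ref{t2}.

Without the conditioning on negative clauses, that denominator would be $e^{bu}$. The annealed bound therefore has the constant $1/(eb)$, which is strictly larger than $\gamma(p)$.

\section{Covering approach for strong bias}\label{s6}

Now let $K\to\infty$ and $p\to0$, and put
\[
L=\ln K,\quad\ell=\ln(1/p),\quad\sigma=\ln\min(L,\ell),\quad S=q\ln\ell+\ln(1+R).
\]
We measure sizes in units of $\nu=n/K$, and write $T=Kc$. There are then $T\nu+o(N)$ negative clauses w.h.p. We must prove that $Kc_*\sim S$.

Passing to subsequences, we may assume that $q$ is constant or that $q\to\infty$. Fix a small $\epsilon>0$. We only consider $T$ between $S/2$ and $2S$, and we use the elementary facts
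\begin{equation}\label{facts}
q\ln\ell=q\sigma,\quad\max(q,1)\sigma\le S\le(q+1)\sigma+1,\quad(q+1)e^\sigma\ge L,\quad T=o(L).
\end{equation}

The idea is that a solution must cover the negative clauses with false variables. The ordinary clauses allow only about $\sigma\nu$ false variables, and each can cover about $q$ or $q+1$ negative clauses. Maximum degrees play a similar role in the random hitting set problem \cite{adg}.

\subsection{Upper bound}

Take $T=(1+5\epsilon)S$. If the formula is satisfiable, it has a supported solution $F$. Write $|F|=s\nu$.

We first bound $s$. Put $Y=[1+(1-\rho)s/K]^K$, so that $(1+s/K)^K\le Y^2$. By Eqs.~(\ref{means}) and (\ref{Gamma}), the mean number of supported solutions of this size is at most
\[
\exp\left\{\nu s\left[L+\ln(eT/s)+2\ln Y-TY/s\right]\right\}.
\]
For $s\ge(1+\epsilon)\sigma$ the function $Y/s^2$ is increasing, and its value at the left endpoint exceeds $e^{(1+\epsilon/2)\sigma}$. So in this range $TY/s$ is much larger than $L$, by Eq.~(\ref{facts}). It is also much larger than $\ln Y$, since $Y/s\ge\sqrt Y$. The mean is therefore below $e^{-\nu}$, and w.h.p.\ every supported solution has
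\begin{equation}\label{size}
|F|\le(1+\epsilon)\sigma\nu .
\end{equation}

Let $d_v$ be the number of occurrences of $v$ in negative clauses. A solution satisfies $\sum_{v\in F}d_v\ge T\nu-o(N)$. The empirical law of the $d_v$ and its moments converge to those of a Poisson law of mean $\rho T$. Since $N=K\nu/\rho$, for any given integer $a\ge q+1$ we have w.h.p.
\begin{equation}\label{deg}
\sum_v\binom{d_v}{a}\le2\nu K\rho^{a-1}\frac{T^a}{a!}\le\nu\exp\left[L-(a-1)\ell+O(a\ln\sigma)\right].
\end{equation}
Note also that $(d-D)_+\le\binom d{D+1}$.

\emph{The case $q\to\infty$.} Take $D=\lceil(1+\epsilon)q\rceil$. Then Eq.~(\ref{deg}) gives $\sum_v(d_v-D)_+=o(1)\nu$. With Eq.~(\ref{size}) we find $T\le D(1+\epsilon)\sigma+o(1)<(1+4\epsilon)S$, a contradiction.

\emph{The case of constant $q$.} Here $T=O(\sigma)$ and $L=O(\ell)$. For $a=q+1,q+2$, let $P_a=\{v:d_v\ge a\}$. Put $R_{q+1}=R$ and $R_{q+2}=0$, and define
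\[
s_a=\ln(1+R_a)+\epsilon\sigma\le2\sigma .
\]
We claim that w.h.p.\ every supported solution has $|F\cap P_a|<s_a\nu$.

By Eq.~(\ref{deg}), the number of subsets of $P_a$ of size $\lceil s_a\nu\rceil$ is at most $\exp[\nu\,O(\sigma R_a+\sigma\ln\sigma)]$. The ordinary clauses are independent of $P_a$. The number of them active for a given subset is Poisson, with mean at least
\[
T\nu\left[(1+s_a/K)^K-1\right]\ge\nu(1+R_a)e^{\epsilon\sigma}.
\]
It falls below half its mean with probability at most $\exp[-\nu(1+R_a)e^{\epsilon\sigma}/8]$. By a union bound, w.h.p.\ every such subset has at least $\nu e^{\epsilon\sigma}/2$ active clauses.

On the other hand, every clause active for a solution $F$ has a tail that meets $F$. For a fixed set of size $s\nu\le2\sigma\nu$, the mean number of active clauses whose tail meets the set is at most $\nu T\rho se^s\le\nu\rho^{1/2}$. Here we used $e^\sigma\le\ell$. The probability of having more than $C_3\sigma\nu$ such clauses is at most $\rho^{C_3\sigma\nu/2}$. In the same range of $s$, Eq.~(\ref{Gamma}) gives $n\Gamma\le\nu\,O(\sigma\ell)$. Taking $C_3$ large, we see that w.h.p.\ every supported solution has at most $(C_3+2)\sigma\nu$ active clauses, the supporting ones included. Since $e^{\epsilon\sigma}\gg\sigma$, the claim follows.

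Finally,
\[
\sum_{v\in F}d_v\le q|F|+|F\cap P_{q+1}|+|F\cap P_{q+2}|+\sum_v(d_v-q-2)_+ .
\]
The last sum is $o(1)\nu$ by Eq.~(\ref{deg}). Hence $T\le S+(q+2)\epsilon\sigma+o(1)<(1+4\epsilon)S$, again a contradiction.

In both cases the formula is unsatisfiable w.h.p., so $Kc_*\le(1+5\epsilon)S$.

\subsection{Lower bound}

Take $T=(1-3\epsilon)S$. We build $F$ greedily, starting from $\emptyset$ and never allowing an ordinary clause to become active. The $O(1)$ improper negative clauses may be ignored.

The construction runs in stages with parameters $(a,G,s)$, where $s$ does not decrease from one stage to the next. A stage continues while $|F|<s\nu$ and more than $G\nu$ negative clauses are uncovered. At each step we choose an untested variable $v$ that lies in at least $a$ uncovered negative clauses. We test whether $F\cup\{v\}$ has an active ordinary clause, and add $v$ to $F$ if it has none.

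A test examines the clauses whose heads include $v$ and lie in $F\cup\{v\}$. No earlier test has examined these. Their number is Poisson with mean at most $T(1+s/K+1/n)^{K-1}\le2Te^s$. So, given the past and all negative clauses, the test succeeds with probability at least $\exp(-2Te^s)$. W.h.p.\ the total number of tests made up to the end of the stage is therefore at most $2s\nu\exp(2Te^s)$.

We must check that the candidates do not run out. Fix $\lceil G\nu\rceil$ negative clauses. The mean number of variables occurring at least $a$ times in them is at least $\nu\Pi-o(N)$, where
\[
\Pi=\frac K\rho\,e^{-\rho G}\frac{(\rho G)^a}{a!}.
\]
Occupation numbers are negatively associated, so the Chernoff bound applies \cite{dr}. The count falls below $\nu\Pi/3$ with probability at most $e^{-\nu\Pi/8}$. W.h.p.\ there are at most $2^{2T\nu}$ sets of negative clauses. Consequently, if
\begin{equation}\label{pool}
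\ln\Pi\ge3Te^s,
\end{equation}
then w.h.p.\ every such set provides at least $\nu\Pi/3$ candidates. This exceeds the number of tests, so the stage can be completed.

\emph{The case of constant $q$.} Use $G=1/T$ throughout, so that $\ln\Pi\ge L-(a-1)\ell-O(\ln\sigma)$. The first stage has $a=q+1$ and
\[
s=s'=\max\{\ln(1+R)-\epsilon\sigma,\ 0\}.
\]
It is skipped if $s'=0$. Otherwise $1+R\ge e^{\epsilon\sigma}$, so $\ln\Pi\ge(1-o(1))R$, while $Te^s=o(R)$. Thus Eq.~(\ref{pool}) holds.

If $q\ge1$ there is a second stage, with $a=q$ and $s=s''=\ln(1+\ell)-\epsilon\sigma$. Here $\ln\Pi\ge(1-o(1))\ell$ and $Te^s=o(\ell)$, so Eq.~(\ref{pool}) holds again.

Suppose that more than $G\nu$ negative clauses were uncovered at the end. Then both stages would have reached their size limits. In units of $\nu$, the number of covered clauses would be at least
\[
(q+1)s'+q(s''-s')\ge S-(q+1)\epsilon\sigma\ge(1-2\epsilon)S>T,
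\]
which is impossible.

\emph{The case $q\to\infty$.} Now $S\sim q\sigma$, $L\sim q\ell$ and $\sigma=\ln\ell$. Use stages $j=0,1,\dots$ with
\[
a_j=\left\lfloor\frac{(1-\epsilon)L}{\ell+j}\right\rfloor,\qquad G_j=2^{-j}q,\qquad s=(1-\epsilon)\sigma,
\]
up to the first $j$ with $G_j\le1/T$. Then $j=O(\ln L)$, so $a_j\to\infty$ uniformly, and $a_j\le q$. We have
\[
\Pi\ge Ke^{-\rho q}(2^{-j}p)^{a_j}\ge K^{\epsilon/2},\qquad Te^s=O(q\sigma\ell^{1-\epsilon})=o(L),
\]
so Eq.~(\ref{pool}) holds. In units of $\nu$, the number of variables added is at most
\[
\frac T{a_0}+\sum_{j\ge1}\frac{G_{j-1}}{a_j}+o(1)=\left(\frac{1-3\epsilon}{1-\epsilon}+o(1)\right)\sigma<(1-\epsilon)\sigma .
\]
The size limit is never reached, so every stage attains its target $G_j$.

In both cases the final assignment satisfies all ordinary clauses and all but $\nu/T+O(1)$ negative ones. Hence $e_G(c)/c\le T^{-2}$. With $Kc=T$ and $\delta=T^{-2}$, the right side of Eq.~(\ref{robust}) is $O(T^{-1/2}\ln T)$ for $K\ge7$, and this tends to zero. Therefore $Kc_*\ge(1-3\epsilon-o(1))S$.

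The two bounds and Eq.~(\ref{scale}) prove Eq.~(\ref{stair}). For $p=K^{-\beta}$ we have $\ln\ell\sim\ln L$. Moreover $R=0$ if $1/\beta$ is an integer, and $R$ is a positive multiple of $L$ otherwise. This gives the factor $\lceil1/\beta\rceil$.

To find $A_K$, use Theorem \ref{t1} to choose $p(K)<1/K$ with $p^{K-1}\alpha_c/A_K\to1$. Then $q=0$ and $R=\ln K$, so $A_K\sim(\ln\ln K)/K$. This completes the proof of Theorem \ref{t3}.

\section{Conclusion}\label{s7}

We have shown that the power law $\alpha_c\propto p^{-(K-1)}$ has a definite amplitude for every $K\ge3$, given by the zero-energy condition (\ref{AK}) of a model that no longer contains $p$. For large $K$ we have located the critical point to leading order for every bias. At moderate bias it is set by the first moment with the number of negative clauses held fixed. At strong bias it is set by a covering problem. The steps in Eq.~(\ref{stair}) appear because each false variable covers a whole number of negative clauses.

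The amplitude is not the one given by the replica symmetric cavity equation of Ref.~\cite{rm}. In the notation of that paper, put $\lambda=K\alpha(1-p)c_p$. As $p\to0$ at fixed $\lambda$, the equation reduces to
\[
K\alpha p^{K-1}=\frac{\lambda}{[1+(\lambda-1)e^{-\lambda}]^{K-1}}.
\]
Taking $\lambda=2$ shows that a nonzero solution already exists at an amplitude exponentially small in $K$, far below $A_K$. For large $K$ the first appearance of such a solution thus has the correct exponent, but lies deep inside the SAT phase.

We have not evaluated $A_K$ for small $K$. It is natural to expect that the $p\to0$ limit of survey propagation gives its exact value, in analogy with Ref.~\cite{av}. Our results also leave open whether replica symmetry breaking disappears at small $p$ for $K=3$, as the numerical study in Ref.~\cite{rm} suggested.

\begin{thebibliography}{99}
\bibitem{mz} R. Monasson and R. Zecchina, Phys. Rev. E \textbf{56}, 1357 (1997).
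\bibitem{mez} M. M\'ezard and R. Zecchina, Phys. Rev. E \textbf{66}, 056126 (2002).
\bibitem{ap} D. Achlioptas and Y. Peres, J. Amer. Math. Soc. \textbf{17}, 947 (2004).
\bibitem{dss} J. Ding, A. Sly and N. Sun, Ann. of Math. \textbf{196}, 1 (2022).
\bibitem{car} G. Carenini, \emph{The scaling window of random $k$-SAT}, ECCC TR26-145 (2026); \emph{A polynomial scaling window for random $k$-SAT and a proof of the satisfiability conjecture}, ECCC TR26-229 (2026).
\bibitem{oai1} OpenAI, \emph{A limiting satisfiability threshold for every fixed clause size}, preprint, github.com/openai/math (2026).
\bibitem{pan} D. Panchenko, \emph{The satisfiability threshold for random $K$-SAT and the zero-temperature M\'ezard--Parisi formula}, arXiv:2611.35973.
\bibitem{av} D. Achlioptas and F. Vorobyev, \emph{The random $k$-SAT threshold}, arXiv:2612.21251.
\bibitem{rm} A. Ramezanpour and S. Moghimi-Araghi, \emph{Biased random satisfiability problems: From easy to hard instances}, arXiv:cond-mat/0411433.
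\bibitem{lm} J. Larsson and K. Markstr\"om, \emph{Biased random $k$-SAT}, arXiv:1906.05127.
\bibitem{sks} Sumedha, S. Krishnamurthy and S. Sahoo, \emph{Balanced K-SAT and biased random K-SAT on trees}, arXiv:1212.1942.
\bibitem{vor} F. Vorobyev, \emph{Polarisation does not change the random $k$-SAT threshold}, arXiv:2612.50366.
\bibitem{oai2} OpenAI, \emph{Computing the random 3-SAT threshold}; see also \emph{Variance of the random $k$-SAT hitting time}, preprints, github.com/openai/math (2026).
\bibitem{lp} G. Last and M. Penrose, \emph{Lectures on the Poisson Process} (Cambridge University Press, 2017).
\bibitem{bgt} M. Bayati, D. Gamarnik and P. Tetali, Ann. Probab. \textbf{41}, 4080 (2013).
\bibitem{db} O. Dubois and Y. Boufkhad, J. Algorithms \textbf{24}, 395 (1997).
\bibitem{kkks} L. Kirousis, E. Kranakis, D. Krizanc and Y. Stamatiou, Random Struct. Algorithms \textbf{12}, 253 (1998).
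\bibitem{mar} K. Marton, Geom. Funct. Anal. \textbf{6}, 556 (1996).
\bibitem{ed} M. R. Evans and B. Derrida, J. Stat. Phys. \textbf{69}, 427 (1992).
\bibitem{mnsz} E. Mossel, J. Niles-Weed, N. Sun and I. Zadik, \emph{A second moment proof of the spread lemma}, arXiv:2209.11347.
\bibitem{adg} G. Arpino, D. Dmitriev and N. Grometto, \emph{Greedy heuristics and linear relaxations for the random hitting set problem}, arXiv:2305.05565.
\bibitem{dr} D. Dubhashi and D. Ranjan, Random Struct. Algorithms \textbf{13}, 99 (1998).
\end{thebibliography}

\end{document}
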